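\documentclass[draftclsnofoot, onecolumn]{IEEEtran}

\usepackage{amsfonts, amssymb, amsthm, mathtools}
\usepackage[capitalize]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GASPbig}{GASP\textsubscript{big}}
\renewcommand{\tilde}{\widetilde}

\title{Two Interpolations for the PoleGap Bound in Secure Distributed Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we give an elementary proof of a theorem of Makkonen, Sa\c{c}{\i}kara and Hollanti on secure distributed matrix multiplication (SDMM). It states that $\frac{3}{2}mn + \frac{1}{2}m + 3X - 2$ workers suffice if the matrices are cut into $m$ row blocks and $n$ column blocks, $m$ is even, and $X$ workers may collude. Their PoleGap scheme is built on a hyperelliptic function field. We instead divide the workers into two groups, one for each half of the first matrix. The user interpolates one polynomial, subtracts it, and interpolates another. The proof needs neither a curve nor a degree table, and it works with any distinct nonzero evaluation points in any characteristic.
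\end{abstract}

\section{Introduction}

Secure distributed matrix multiplication (SDMM), which goes back to Chang and Tandon \cite{chang}, lets a user obtain a product $AB$ from $N$ workers while hiding $A$ and $B$ from any $X$ of them. For a given partitioning of the matrices, the aim is to make $N$ small. Well-known schemes for the outer product partitioning include A3S \cite{kakar} and GASP \cite{gasp, degree}, both of which fit in the framework of \emph{linear SDMM} \cite{framework}.

Makkonen, Sa\c{c}{\i}kara and Hollanti \cite{polegap} brought algebraic geometry codes to this problem. Their main theorem \cite[Theorem~IV.2]{polegap} provides an $X$-secure linear scheme, called PoleGap, with at most $\frac{3}{2}mn + \frac{1}{2}m + 3X - 2$ workers when $A$ has an even number $m$ of blocks and $B$ has $n$ blocks. The proof uses the Weierstrass semigroup of a hyperelliptic function field, the Riemann--Roch theorem, the Hasse--Weil bound, a table of pole numbers, and the choice of an information set.

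\subsection{Contributions and Related Work}

We prove that this number of workers is achievable using only polynomial interpolation. The idea is that a user who has multiplied the first half of $A$ by $B$ knows an entire product polynomial, including the coefficients that are normally discarded. The encoding of the first half can therefore serve as the mask for the second half, since its contribution to the responses is already known. The result holds for all parameters and all fields covered in \cite{polegap}, and also in characteristic two. Our scheme is not the hyperelliptic one, but it is closely related, and for completeness we also derive the bound on the curve itself.

The simplest earlier route to the bound that we know of is suggested at the end of \cite[Section~V]{polegap}, where the pole numbers are reused as exponents of monomials. This removes the curve. One still has to analyze a degree table, count its gaps, and find evaluation points suited to a polynomial with missing terms. Our proof has none of these steps. Later degree tables and their cyclic variants \cite{catdog, byrne} lower the number of workers in various parameter ranges, and we do not claim a new record.

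Our ingredients are standard. The placement of the blocks is that of polynomial codes \cite{yu}, the masking is Shamir's \cite{shamir}, and our first group of workers runs the \GASPbig{} scheme of \cite{gasp}. Decoding one part, subtracting it, and then decoding the other is familiar from Plotkin's $(u \mid u+v)$ construction \cite{plotkin}. Encodings with coefficients in $\{0,1\}$ have been used for $X = 1$ in \cite{flexible, function}, and \cite{flexible} shows that Reed--Solomon codes can replace algebraic geometry codes for the inner product partitioning. We have not seen the two-group argument below in the literature.

\subsection{Organization}

\Cref{sec:preliminaries} fixes the model, and \cref{sec:idea} illustrates the idea with an example. The whole proof is in \cref{sec:construction}. \Cref{sec:comparison} relates it to the PoleGap scheme and is not needed for the proof.

\section{Preliminaries}\label{sec:preliminaries}

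We write $\F_q$ for the field of order $q$ and $[n]$ for $\{1, \dots, n\}$.

\subsection{Interpolation}

Our polynomials have matrices over $\F_q$ as coefficients. We use one fact about them, which is Lagrange interpolation applied to each entry. For any $r$ distinct points of $\F_q$, evaluation is a bijection from the polynomials of degree less than $r$ to the $r$-tuples of matrices of the same size. Each coefficient is a linear combination of the $r$ values, with scalars that depend only on the points.

\subsection{Linear SDMM}

We follow \cite{framework, polegap}. In the \emph{outer product partitioning}, $A$ is cut into equal row blocks $A_1, \dots, A_m$ and $B$ into equal column blocks $B_1, \dots, B_n$, so that the blocks of $AB$ are the products $A_jB_\ell$. The user draws matrices $R_1, \dots, R_X$ of the size of $A_1$ and $S_1, \dots, S_X$ of the size of $B_1$. They are uniformly distributed, and independent of each other and of $(A, B)$. A \emph{linear scheme} is given by two matrices $G_A$ and $G_B$ over $\F_q$ of full row rank, which define the shares
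\begin{align*}
    (\tilde{A}_1, \dots, \tilde{A}_N) &= (A_1, \dots, A_m, R_1, \dots, R_X)G_A, \\
    (\tilde{B}_1, \dots, \tilde{B}_N) &= (B_1, \dots, B_n, S_1, \dots, S_X)G_B.
\end{align*}
Worker $i \in [N]$ receives $\tilde{A}_i$ and $\tilde{B}_i$ and returns $\tilde{C}_i = \tilde{A}_i\tilde{B}_i$.

\begin{definition}
The scheme is \emph{decodable} if every $A_jB_\ell$ is a linear combination of $\tilde{C}_1, \dots, \tilde{C}_N$ with fixed scalar coefficients. It is \emph{$X$-secure} if the shares of any $X$ workers are jointly independent of $(A, B)$, that is, have zero mutual information with $(A, B)$.
\end{definition}

\section{Using Two Groups of Workers in Linear SDMM}\label{sec:idea}

The following example shows where the saving comes from.

\begin{example}
Let $m = 4$, $n = 3$ and $X = 2$. To multiply the first half of $A$ by $B$, the \GASPbig{} scheme uses
\begin{align*}
    f(x) &= A_1 + A_2x + R_1x^6 + R_2x^7, \\
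    g(x) &= B_1 + B_2x^2 + B_3x^4 + S_1x^6 + S_2x^7.
\end{align*}
The product $fg$ has degree at most $14$, so $15$ workers reveal it to the user. Its six lowest coefficients are the products involving $A_1$ and $A_2$.

Repeating this for the second half would take another $15$ workers. Instead, we give the remaining workers values of $f + (A_3 + A_4x)$ and $g$ at new points. The user knows $fg$ and subtracts it from their responses. What is left is $(A_3 + A_4x)g$, which has degree at most $8$. Thus $9$ more workers suffice, and the total of $24$ equals the PoleGap bound.
\end{example}

\section{Construction of the Two-Group Scheme}\label{sec:construction}

Let $m = 2k$ be even, let $n, X \geq 1$, and put
\begin{equation*}
    N_1 = 2kn + 2X - 1, \qquad N_2 = kn + k + X - 1, \qquad N = N_1 + N_2.
\end{equation*}
Assume that $q > N$, and take any distinct nonzero $\alpha_1, \dots, \alpha_N \in \F_q$. Collect the two halves of $A$ and the blocks of $B$ in the polynomials
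\begin{equation*}
    a_1 = \sum_{j=1}^k A_jx^{j-1}, \qquad a_2 = \sum_{j=1}^k A_{k+j}x^{j-1}, \qquad b = \sum_{\ell=1}^n B_\ell x^{k(\ell-1)}.
\end{equation*}
The exponents $(j-1) + k(\ell-1)$ run through $0, \dots, kn-1$ once each. Hence $a_1b$ and $a_2b$ have degree less than $kn$, and their coefficients are exactly the blocks of $AB$. With $R = \sum_{t=1}^X R_tx^{t-1}$ and $S = \sum_{t=1}^X S_tx^{t-1}$, let
\begin{equation*}
    f = a_1 + x^{kn}R, \qquad g = b + x^{kn}S.
\end{equation*}
The shares of worker $i$ are
\begin{equation}\label{eq:shares}
    \tilde{A}_i = \begin{dcases*}
        f(\alpha_i) & if $i \leq N_1$, \\
        f(\alpha_i) + a_2(\alpha_i) & if $i > N_1$,
    \end{dcases*}
    \qquad\qquad \tilde{B}_i = g(\alpha_i).
\end{equation}
Both encodings are linear. They are injective, since the first $N_1$ shares determine $f$ and $g$, and the other $N_2$ then determine $a_2$. So \eqref{eq:shares} is a linear scheme.

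To decode, note that $\deg f, \deg g \leq kn + X - 1$ and $\deg a_2 \leq k - 1$, whence
\begin{equation*}
    \deg(fg) < N_1, \qquad \deg(a_2g) < N_2.
\end{equation*}
The user proceeds in three steps.
\begin{enumerate}
    \item The first $N_1$ responses are values of $fg$. Interpolate $fg$.
    \item For the other $N_2$ responses, $\tilde{C}_i - (fg)(\alpha_i) = (a_2g)(\alpha_i)$. Interpolate $a_2g$.
    \item Modulo $x^{kn}$ we have $fg \equiv a_1b$ and $a_2g \equiv a_2b$. Read the blocks of $AB$ from the $kn$ lowest coefficients of $fg$ and of $a_2g$.
\end{enumerate}
Each step forms linear combinations with fixed scalars, so the scheme is decodable.

\begin{theorem}\label{thm:security}
The scheme \eqref{eq:shares} is $X$-secure.
\end{theorem}

\begin{proof}
Fix $A$, $B$ and any $X$ workers. Up to adding constants, the shares of these workers are $\alpha_i^{kn}R(\alpha_i)$ and $\alpha_i^{kn}S(\alpha_i)$. The $X$ points $\alpha_i$ are distinct and nonzero, so by interpolation the map from $(R, S)$ to these shares is a bijection. The shares are therefore uniformly distributed, whatever $A$ and $B$ are.
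\end{proof}

We have arrived at the bound of \cite[Theorem~IV.2]{polegap}.

\begin{theorem}[PoleGap bound]\label{thm:main}
Let $m, n, X \geq 1$ with $mn$ even, and let
\begin{equation*}
    N = \begin{dcases*}
        \tfrac{3}{2}mn + \tfrac{1}{2}m + 3X - 2 & for $m$ even and $n$ odd, \\
        \tfrac{3}{2}mn + \tfrac{1}{2}n + 3X - 2 & for $m$ odd and $n$ even, \\
        \tfrac{3}{2}mn + \tfrac{1}{2}\min\{m, n\} + 3X - 2 & for $m$ and $n$ even.
    \end{dcases*}
\end{equation*}
Over every field $\F_q$ with $q > N$ there is a decodable, $X$-secure linear SDMM scheme with $N$ workers.
\end{theorem}

\begin{proof}
If $m = 2k$, the scheme above uses $N_1 + N_2 = 3kn + k + 3X - 2$ workers, which is the first expression. If $n$ is even, apply the scheme to $B^TA^T$ and transpose the shares, which exchanges $m$ and $n$. If both are even, take the cheaper of the two schemes.
\end{proof}

\section{Comparison}\label{sec:comparison}

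We first check that no field is lost. Let $m = 2k$ and $N = N_1 + N_2$ as in \cref{sec:construction}, and put
\begin{equation*}
    d = m(n-1) + 2X - 1, \qquad M = 2mn + 4X - 3.
\end{equation*}
The PoleGap scheme is defined for odd $q$ on a curve $y^2 = F(x)$, where $F$ is monic of degree $d$ with $d$ distinct roots in $\F_q$. It requires $M$ points of the curve in $\F_q^2$ with distinct $x$-coordinates. Thus $q \geq M = N + k(n-1) + X - 1$, which exceeds $N$ unless $n = X = 1$. In that case $F$ is linear and only $(q+1)/2$ values of $x$ occur, so $q \geq 2N - 1 > N$. Hence \cref{thm:main} applies whenever the construction of \cite{polegap} does.

The two schemes are related as follows. Reverse the order of the coefficients by setting
\begin{equation*}
    \bar{f} = x^{kn+X-1}f(1/x), \qquad \bar{g} = x^{kn+X-1}g(1/x), \qquad \bar{a}_2 = x^{k-1}a_2(1/x),
\end{equation*}
and consider the shares
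\begin{equation}\label{eq:curve}
    \tilde{A}_i = \bar{f}(\alpha_i) + y_i\bar{a}_2(\alpha_i), \qquad \tilde{B}_i = \bar{g}(\alpha_i).
\end{equation}
With $y_i = 0$ for $i \leq N_1$ and $y_i = 1$ otherwise, this is our scheme written backwards. With $(\alpha_i, y_i)$ on the curve, it is the PoleGap scheme with monomials in $x$ and $y$ as its functions. Indeed, $x$ and $y$ have pole orders $2$ and $d$. The masks then sit at the orders $0, 2, \dots, 2X-2$, the blocks of $A$ at $d, \dots, d+m-1$, and the blocks of $B$ at $m\ell + 2X - 2$ for $\ell \in [n]$, as prescribed in \cite[Section~IV]{polegap}.

So the role of the curve is to separate two product polynomials, which a vector of zeros and ones does directly. If one wants to keep the curve, the following elementary version of the argument in \cite{polegap} replaces the first two decoding steps.

\begin{proposition}
Let $q$ be odd. Among any $M$ points of $y^2 = F(x)$ in $\F_q^2$ with distinct $x$-coordinates there are $N$ for which \eqref{eq:curve} is a decodable, $X$-secure linear scheme. If $q \geq 2M$, then $F$ can be chosen so that $M$ such points exist.
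\end{proposition}

\begin{proof}
Let $u, v \in \F_q[x]$ with $\deg u < N_1$ and $\deg v < N_2$, and suppose that $u + yv$ vanishes at the $M$ points. Then $u^2 - Fv^2$ has $M$ roots and degree at most $2mn + 4X - 4 < M$, so it is zero. As $d$ is odd, comparing degrees gives $u = v = 0$. The pairs $(u, v)$ form a space of dimension $N$, so the values at some $N$ of the points already determine $(u, v)$. Use these points. The encodings are then injective, and the responses determine $\bar{f}\bar{g}$ and $\bar{a}_2\bar{g}$. These are the reversals of $fg$ and $a_2g$, so the third decoding step gives $AB$. The masks in \eqref{eq:curve} are values of independent uniform polynomials of degree less than $X$ at distinct points, so security follows as in \cref{thm:security}.

For the last claim, take any monic $F_0$ of degree $d$ with $d$ distinct roots and a nonsquare $c \in \F_q$. The polynomial $F_1(x) = c^dF_0(x/c)$ is also monic with $d$ distinct roots. Since $c^d$ is a nonsquare, for every $\alpha \in \F_q$ at least one of $F_0(\alpha)$ and $F_1(c\alpha) = c^dF_0(\alpha)$ is a square, possibly zero. One of the two curves thus has at least $q/2 \geq M$ distinct $x$-coordinates.
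\end{proof}

\begin{remark}
The proof in \cref{sec:construction} is unchanged if $m = sk$ and $A$ is divided into $s$ parts $a_1, \dots, a_s$. For each $r \geq 2$, a separate group of $N_2$ workers receives values of $f + a_r$ and $g$ at new points. For $q > N$ this gives a scheme with
\begin{equation*}
    N = (2kn + 2X - 1) + (s-1)(kn + k + X - 1)
\end{equation*}
workers. The case $s = 1$ is the \GASPbig{} count $2mn + 2X - 1$, and $s = 2$ is the PoleGap bound. The case $s = m$ is $(m+1)(n+X) - 1$, the A3S count with $m$ and $n$ exchanged.
\end{remark}

\begin{remark}
One motivation for the curve in \cite{polegap} is that the responses lie in a code with known error correction algorithms. In our scheme, each of the two interpolations takes place in a Reed--Solomon code. Adding $\sigma + 2e$ workers at new nonzero points to each group therefore protects against $\sigma$ missing and $e$ incorrect responses.
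\end{remark}

\section{Conclusions}

We have shown that the PoleGap bound is the sum of two interpolation counts, $mn + 2X - 1$ for the first half of $A$ and $\frac{1}{2}m(n+1) + X - 1$ for the second. The second half is cheaper because the product of its mask with the encoding of $B$ is already known to the user. It would be interesting to know whether the better degree tables of \cite{catdog, byrne} can also be matched by successive interpolation at arbitrary points.

\end{document}
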